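\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{quest}{Question}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathcal P}
\newcommand{\lh}{\ell_{\mathrm{hyp}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\trace}{trace}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title{Hilbert Lengths in Projective Reflection Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Tholozan, the Hilbert length spectrum of a closed convex projective surface of genus at least two dominates that of a hyperbolic structure. We show that this fails in higher dimensions. In each of the dimensions $3$, $4$ and $5$ there is a closed hyperbolic manifold with a path of strictly convex projective structures, starting at the hyperbolic one, along which the length of a closed geodesic decreases to zero.

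For Coxeter orbifolds of any dimension we determine exactly when domination holds: it is enough to test products of two generators. The proof rests on the positivity of certain Laurent polynomials, which makes all length functions convex in the parameters of the Cartan matrix.

The same method shows that the entropy is strictly monotone along deformations of Coxeter simplices and along bending rays, and it extends McMullen's bound by Lehmer's number to the Weyl groups of all Kac--Moody algebras.
\end{abstract}

\maketitle

\section{Introduction}

We compare the lengths of closed geodesics in a hyperbolic manifold with their lengths in the convex projective structures on the same manifold.

\medskip
Some terminology is needed first. Let $M=\HH^n/\Gamma$ be a compact hyperbolic manifold or orbifold. A {\it convex projective structure\/} on $M$ is given by a representation $\rho:\Gamma\to\PGL(n+1,\R)$ and a properly convex open set $\Omega\subset\R P^n$ with a $\rho$-equivariant diffeomorphism $\HH^n\to\Omega$. The {\it Hilbert length\/} $\ell_\rho(\gamma)$ is the translation length of $\rho(\gamma)$ in the Hilbert metric of $\Omega$. The hyperbolic structure is the case where $\Omega$ is the Klein model, and we write $\lh$ for its length function. We say that $\rho$ {\it dominates\/} the hyperbolic structure if $\ell_\rho(\gamma)\ge\lh(\gamma)$ for all $\gamma\in\Gamma$.

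\medskip
M.~Crampon~\cite{Cr} proved that the hyperbolic structures are the only maxima of the entropy, that is, of the exponential growth rate of the number of closed geodesics. In this sense a projective deformation makes geodesics longer on average. For surfaces N.~Tholozan~\cite{Th} proved much more: every convex projective structure dominates some hyperbolic structure. For $n\ge3$ the hyperbolic structure is unique, and his theorem leads to the following question.

\begin{quest}
Let $M$ be a closed hyperbolic manifold of dimension $n\ge3$. Does every convex projective structure on $M$ dominate the hyperbolic structure? Is there at least a constant $c(M)>0$ such that $\ell_\rho\ge c(M)\cdot\lh$ for all $\rho$?
\end{quest}

Part of Tholozan's proof, the comparison of the Hilbert metric with the Blaschke metric, is valid in all dimensions. The work of X.~Nie~\cite{Ni} also points towards a positive answer. He showed that when the structure on a Coxeter simplex degenerates, all edges become long and the entropy tends to zero. To our knowledge the question had not been decided for any $n\ge3$.

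\medskip
Our first main result is that both parts of the question have a negative answer for $n=3,4,5$ (theorem~\ref{short}). In each of these dimensions we exhibit a Coxeter prism, a line of structures $\rho_t$ through the hyperbolic structure $\rho_0$, and an element $\gamma$ with
$$\cosh\ell_{\rho_t}(\gamma)=1+\frac{c_n}{n-3+2\sqrt2\cosh t},\qquad c_3=c_4=2,\quad c_5=1.$$
On a manifold cover of the prism the systole therefore tends to zero.

\medskip
Our second main result answers the question for each individual structure on a compact Coxeter orbifold (theorem~\ref{criterion}). If $s_1,\dots,s_N$ are the generating reflections, then
$$\ell_\rho\ge\kappa\cdot\lh,\quad\text{where}\quad
\kappa=\min\left(\{1\}\cup\left\{\frac{\ell_\rho(s_is_j)}{\lh(s_is_j)}\ \Big|\ s_is_j\text{ has infinite order}\right\}\right).$$
So finitely many words of length two decide whether $\rho$ dominates the hyperbolic structure, and if it does not, one of them has the smallest length ratio. This follows from a statement about arbitrary Coxeter groups: the length of every element is a convex function of the parameters of the Cartan matrix (theorem~\ref{convex}).

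\medskip
Convexity has further consequences. For the deformable Coxeter simplices of dimension $3$ and $4$, every closed geodesic becomes strictly longer and the entropy strictly smaller as one moves away from the hyperbolic structure (theorem~\ref{simplex}). For bending along disjoint hypersurfaces, domination and strict monotonicity of the entropy hold in all dimensions (theorem~\ref{bend}). Such bending therefore gives no counterexample in dimensions $n\ge6$, where we leave the question open. We also prove Lehmer's conjecture for the characteristic polynomials of Weyl group elements, without assuming that the Cartan matrix is symmetrisable (theorem~\ref{lehmer}).

\medskip
Here is the plan of the paper. Sections~\ref{sec-convproj} and~\ref{sec-cartan} contain the background on convex projective manifolds and on Cartan matrices. In section~\ref{sec-trace} we use a trace formula to show that lengths depend only on the Cartan matrix and do not change when it is transposed. Positivity is proved in section~\ref{sec-pos} and convexity in section~\ref{sec-convex}. Section~\ref{sec-bend} carries the argument over to bending. The applications occupy sections~\ref{sec-short}--\ref{sec-lehmer}. The closing section~\ref{sec-history} goes through the known families of structures and the earlier work on them.

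\section{Convex Projective Manifolds}
\label{sec-convproj}

This section collects the facts on convex projective structures that we shall quote. A general reference is the survey~\cite{CLM1}.

\medskip
{\bf Hilbert Length:}
An open set $\Omega\subset\R P^n$ is {\it properly convex\/} if it is convex and bounded in an affine chart. The Hilbert distance of two of its points is half the logarithm of their cross-ratio with the two boundary points on the same line. For an invertible matrix $g$ let $\lambda(g)$ be the spectral radius, and let
$$\ell(g)=\tfrac12\log\big(\lambda(g)\,\lambda(g^{-1})\big).$$
This number does not change when $g$ is rescaled, and $\ell(g^k)=|k|\,\ell(g)$. If $g$ preserves $\Omega$, then $\ell(g)$ is its translation length~\cite{CLT}.

\medskip
{\bf Deformations:}
Let $M=\HH^n/\Gamma$ be a closed hyperbolic manifold. We need the following results of J.-L.~Koszul and Y.~Benoist.

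\begin{enumerate}
\item[(D1)] Every representation $\Gamma\to\PGL(n+1,\R)$ which is joined to the hyperbolic one by a path of representations defines a convex projective structure on $M$ \cite{Ko,Be3}.
\item[(D2)] For every convex projective structure on $M$ the set $\Omega$ is strictly convex. For $\gamma\ne1$ a matrix representing $\rho(\gamma)$ has a unique eigenvalue of maximal modulus, and this eigenvalue is real and simple~\cite{Be1}.
\end{enumerate}

By Selberg's lemma every compact hyperbolic orbifold has a finite cover to which these statements apply.

\medskip
{\bf Entropy:}
The {\it entropy\/} of a convex projective structure $\rho$ on $M$ is
$$h(\rho)=\lim_{R\to\infty}\frac1R\log\#\{\text{conjugacy classes }[\gamma]\text{ in }\Gamma\mid\ell_\rho(\gamma)\le R\}.$$

\begin{enumerate}
\item[(E1)] We have $h(\rho)\le n-1$, with equality if and only if $\rho$ is hyperbolic~\cite{Cr}.
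\item[(E2)] The entropy is real analytic along real analytic paths of convex projective structures on $M$.
\end{enumerate}

Statement (E2) is the analyticity of the entropy of projective Anosov representations~\cite{BCLS}, applied to $\rho\otimes\rho^*$, whose logarithmic spectral radius is $2\ell_\rho$.

\begin{lem}
\label{entropy}
Let $\rho_t$, $t\in\R$, be a real analytic path of convex projective structures on $M$. Assume that $\rho_0$ is hyperbolic, that some $\rho_t$ is not, and that all the functions $t\mapsto\ell_{\rho_t}(\gamma)$ are convex and even. Then $h(\rho_t)$ is a strictly decreasing function of $|t|$.
\end{lem}

\begin{proof}
A convex even function is non-decreasing in $|t|$. Hence $h(\rho_t)$ is even and non-increasing in $|t|$. It is not constant by (E1), and so by (E2) it is not constant on any interval.
\end{proof}

\section{Cartan Matrices and Their Parameters}
\label{sec-cartan}

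In this section we introduce the coordinates in which lengths will be convex. Let
$$W=\langle s_1,\dots,s_N\mid s_i^2=(s_is_j)^{m_{ij}}=1\rangle$$
be a Coxeter group, where $m_{ij}=m_{ji}\in\{2,3,\dots,\infty\}$ for $i\ne j$. We write $|w|$ for the word length of $w\in W$.

\medskip
A {\it Cartan matrix\/} for $W$ is a real matrix $A=(a_{ij})$ with $a_{ii}=2$ such that for $i\ne j$
\begin{enumerate}[$\bullet$]
\item $a_{ij}=0$ if $m_{ij}=2$, and $a_{ij}<0$ otherwise,
\item $a_{ij}a_{ji}=4\cos^2(\pi/m_{ij})$ if $m_{ij}<\infty$, and $a_{ij}a_{ji}\ge4$ if $m_{ij}=\infty$.
\end{enumerate}
These are exactly the matrices with diagonal entries $2$ and
\begin{equation}
\label{param}
a_{ij}=-2r_{ij}\,e^{t_{ij}},\qquad
r_{ij}=\begin{cases}\cos(\pi/m_{ij})&\text{if }m_{ij}<\infty,\\ \cosh d_{ij}&\text{if }m_{ij}=\infty,\end{cases}
\end{equation}
where $t_{ij}=-t_{ji}$ and $d_{ij}=d_{ji}$ are real numbers. We put $t_{ij}=0$ if $m_{ij}=2$. The parameters $x=(t,d)$ form a real vector space $X$. The symmetric Cartan matrices are those with $t=0$, and transposition replaces $t$ by $-t$. A change of sign of some $d_{ij}$ does not affect the matrix.

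\medskip
A {\it realisation\/} of $A$ is a finite-dimensional vector space $V$ with vectors $v_i\in V$ and linear forms $\alpha_i\in V^*$ such that $\alpha_i(v_j)=a_{ij}$. It gives the reflections
$$\sigma_i(y)=y-\alpha_i(y)\,v_i.$$
If $m_{ij}<\infty$, then $V$ is the direct sum of the plane spanned by $v_i,v_j$ and the space $\ker\alpha_i\cap\ker\alpha_j$. On this plane $\sigma_i\sigma_j$ has determinant $1$ and trace $a_{ij}a_{ji}-2=2\cos(2\pi/m_{ij})$, and for $m_{ij}=2$ it equals $-\id$. Therefore $s_i\mapsto\sigma_i$ is a representation of $W$.

\medskip
In the {\it standard realisation\/} the $v_i$ are the basis vectors $e_i$ of $\R^N$. We denote its representation by $\rho_x$, so that
$$\rho_x(s_i)\,e_j=e_j-a_{ij}\,e_i.$$
For $x=0$ this is the geometric representation of Tits.

\medskip
Now let $W$ be the reflection group of a compact Coxeter polytope in $\HH^n$. By the work of \`E.~B.~Vinberg, every convex projective structure on $\HH^n/W$ comes from a realisation on $\R^{n+1}$ of a Cartan matrix for $W$ (see \cite{Vi1,CLM1}). The Cartan matrix of the hyperbolic structure is twice the Gram matrix of the polytope, so it is symmetric.

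\section{Trace Formula and Duality}
\label{sec-trace}

The structures we are interested in act on $\R^{n+1}$, whereas our estimates will be made on $\R^N$. In this section we pass from one space to the other by means of traces. The following expansion is the combinatorial trace formula of A.~Pratoussevitch~\cite[section~6]{Pr}, written for any number of generators. It extends a formula of H.~Sandler~\cite{Sa}, and its terms are the cyclic products of~\cite{Vi1}.

\begin{prop}
\label{trace}
In any realisation of $A$ we have
$$\trace(\sigma_{i_1}\cdots\sigma_{i_k})=\dim V+\sum(-1)^m\,a_{j_1j_2}a_{j_2j_3}\cdots a_{j_mj_1},$$
where $(j_1,\dots,j_m)$ runs over the $2^k-1$ non-empty subsequences of $(i_1,\dots,i_k)$.
\end{prop}

\begin{proof}
We multiply out the factors $\sigma_i=\id-v_i\alpha_i$. The subsequence $(j_1,\dots,j_m)$ contributes the operator
$$(-1)^m\,v_{j_1}\alpha_{j_1}\cdots v_{j_m}\alpha_{j_m}=(-1)^m\,a_{j_1j_2}\cdots a_{j_{m-1}j_m}\cdot v_{j_1}\alpha_{j_m},$$
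and the trace of $v_{j_1}\alpha_{j_m}$ is $a_{j_mj_1}$.
\end{proof}

We write $\lambda_x(w)=\lambda(\rho_x(w))$ and $\ell_x(w)=\ell(\rho_x(w))$.

\begin{cor}
\label{dual}
Let $w\in W$, and let $A$ have parameters $x=(t,d)$.
\begin{enumerate}[(a)]
\item The eigenvalues of $w$ other than $1$, with their multiplicities, are the same in all realisations of $A$. In every realisation $w$ has spectral radius $\lambda_x(w)$ and length $\ell_x(w)$.
\item We have $\lambda_{(-t,d)}(w)=\lambda_{(t,d)}(w^{-1})$ and $\ell_{(-t,d)}(w)=\ell_{(t,d)}(w)$.
\item If $m_{ij}=\infty$, then $\ell_x(s_is_j)=2|d_{ij}|$.
\end{enumerate}
\end{cor}

\begin{proof}
Given two realisations, we add a trivial summand to one of them to make the dimensions equal. By proposition~\ref{trace} each power of $w$ then has the same trace in both, so the characteristic polynomials agree. Since $w$ has determinant $\pm1$, its spectral radius is at least $1$ and is not affected by additional eigenvalues $1$. This proves (a).

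A word for $w^{-1}$ is obtained by reading a word for $w$ backwards. In proposition~\ref{trace} this has the same effect as transposing $A$. Applying this to all powers of $w$ we get (b).

On the plane spanned by $e_i,e_j$ the element $s_is_j$ has determinant $1$ and trace $4\cosh^2d_{ij}-2=2\cosh(2d_{ij})$. It acts trivially on the quotient by this plane, and (c) follows.
\end{proof}

\section{Positivity of the Matrix Coefficients}
\label{sec-pos}

The entries of $\rho_x(w)$ are Laurent polynomials in the numbers $e^{t_{ij}}$ and $e^{d_{ij}}$. The expansion of the last section presents them as alternating sums. In this section we show that, after cancellation, all coefficients of an entry have the same sign.

\medskip
We call a function on a real vector space {\it positive\/} if it is a finite sum
$$f(x)=\sum_k c_k\,e^{\varphi_k(x)}$$
with linear forms $\varphi_k$ and constants $c_k>0$. The empty sum is allowed. Let $\PP$ be the set of functions on $X$ that can be written in this way with all $c_k\ge1$. It is closed under sums and products.

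\begin{lem}
\label{elementary}
Let $f\ne0$ be a positive function. Then $\log f$ is convex. If $f\in\PP$, then moreover $f(\kappa x)\ge f(x)^\kappa$ for $0<\kappa\le1$.
\end{lem}

\begin{proof}
The first statement is H\"older's inequality. For the second we use $c_k\ge c_k^\kappa$ and the subadditivity of $y\mapsto y^\kappa$:
$$f(\kappa x)\ge\sum_k\big(c_ke^{\varphi_k(x)}\big)^\kappa\ge\Big(\sum_kc_ke^{\varphi_k(x)}\Big)^\kappa.\qedhere$$
\end{proof}

For a matrix $g$ let $\|g\|$ be the sum of the absolute values of its entries.

\begin{thm}
\label{positive}
Let $w\in W$. If $|ws_j|>|w|$, then every coordinate of $\rho_x(w)e_j$, as a function of $x$, belongs to $\PP$. If $|ws_j|<|w|$, the same holds for $-\rho_x(w)e_j$. In particular the function $x\mapsto\|\rho_x(w)\|$ belongs to $\PP$.
\end{thm}

\begin{proof}
We follow the classical induction which shows that every root is positive or negative~\cite[section~5.4]{Hu}, and keep track of the coefficients.

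We begin with two generators $s_i\ne s_j$. Let $m=m_{ij}$, and for $k\ge0$ let
$$[k]=\frac{\sin(k\pi/m)}{\sin(\pi/m)}\quad\text{if }m<\infty,\qquad
[k]=\sum_{l=0}^{k-1}e^{(k-1-2l)d_{ij}}\quad\text{if }m=\infty.$$
In both cases $[0]=0$, $[1]=1$, $[2]=2r_{ij}$ and $[k+1]=[2][k]-[k-1]$. If $m$ is finite, then $[m]=0$ and $[k]\ge1$ for $0<k<m$. Hence in both cases $[k]\in\PP$ for all integers $0\le k\le m$. With $f=e^{t_{ij}}e_i$, formula~\eqref{param} gives
$$\rho_x(s_i)e_j=e_j+[2]f,\qquad\rho_x(s_j)f=f+[2]e_j.$$
Let $u_k=\cdots s_is_js_i$ be the alternating word of length $k$ ending in $s_i$. Induction on $k$ yields
\begin{equation}
\label{dihedral}
\rho_x(u_k)e_j=\begin{cases}[k+1]\,e_j+[k]\,f&\text{for even }k,\\ {}[k]\,e_j+[k+1]\,f&\text{for odd }k.\end{cases}
\end{equation}
For $k<m$ this vector lies in $\PP e_i+\PP e_j$.

We now prove the first statement by induction on $|w|$. It is clear for $w=1$. For $w\ne1$ we choose $i$ with $|ws_i|<|w|$. Then $i\ne j$. We write $w=w'u$, where $u\in\langle s_i,s_j\rangle$ and $w'$ is the shortest element of the coset $w\langle s_i,s_j\rangle$. Then $|w'u'|=|w'|+|u'|$ for all $u'\in\langle s_i,s_j\rangle$. It follows that $|us_i|<|u|<|us_j|$, and so $u=u_k$ with $0<k<m$. It also follows that $|w'|<|w|$, $|w's_i|>|w'|$ and $|w's_j|>|w'|$. By the induction hypothesis $\rho_x(w')e_i$ and $\rho_x(w')e_j$ have coordinates in $\PP$. By~\eqref{dihedral} so does $\rho_x(w)e_j$.

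The second statement follows from the first, because $\rho_x(w)e_j=-\rho_x(ws_j)e_j$.
\end{proof}

\section{Convexity of the Lengths}
\label{sec-convex}

In this section we pass from norms to spectral radii. The limiting argument is the one used by J.~F.~C.~Kingman~\cite{Ki} for matrices with non-negative entries.

\begin{thm}
\label{convex}
Let $W$ be a Coxeter group and $w\in W$. The functions $x\mapsto\log\lambda_x(w)$ and $x\mapsto\ell_x(w)$ are convex on $X$. Moreover $\ell_{\kappa x}(w)\ge\kappa\,\ell_x(w)$ for $0<\kappa\le1$.
\end{thm}

\begin{proof}
By Gelfand's formula
$$\log\lambda_x(w)=\lim_{k\to\infty}\frac1k\log\|\rho_x(w^k)\|.$$
By theorem~\ref{positive} and lemma~\ref{elementary}, each term of this sequence is a convex function $F$ with $F(\kappa x)\ge\kappa F(x)$. Both properties pass to the pointwise limit. The function $\ell_x(w)$ is the mean of the limits for $w$ and for $w^{-1}$.
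\end{proof}

\begin{cor}
\label{compare}
Let $(t,d)$ and $(0,d')$ be points of $X$, and let $0<\kappa\le1$. Assume that $|d_{ij}|\ge\kappa|d'_{ij}|$ whenever $m_{ij}=\infty$. Then for all $w\in W$
$$\ell_{(t,d)}(w)\ \ge\ \ell_{(0,d)}(w)\ \ge\ \kappa\cdot\ell_{(0,d')}(w).$$
\end{cor}

\begin{proof}
The convex function $t\mapsto\ell_{(t,d)}(w)$ is even by corollary~\ref{dual}(b), so it is minimal at $t=0$. The convex function $d\mapsto\ell_{(0,d)}(w)$ is even in each variable $d_{ij}$ separately, so it is non-decreasing in each $|d_{ij}|$. Therefore
$$\ell_{(0,d)}(w)\ge\ell_{(0,\kappa d')}(w)\ge\kappa\cdot\ell_{(0,d')}(w).\qedhere$$
\end{proof}

\begin{rem}
Tholozan~\cite{Th} conjectured that every Hitchin representation dominates one which preserves a bilinear form. The first inequality of corollary~\ref{compare} is the corresponding statement for reflection groups. The dominated representation is explicit: its Cartan matrix has the off-diagonal entries $-\sqrt{a_{ij}a_{ji}}$. However, this matrix can have larger rank than $A$, as we shall see in section~\ref{sec-short}.
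\end{rem}

\section{Bending by Projective $\mu$-Reflections}
\label{sec-bend}

In this section we prove positivity for the bending deformations of D.~Johnson and J.~Millson~\cite{JM}. We use the hyperboloid model $\HH^n\subset\R^{n,1}$. Let $H$ be a hyperplane of $\HH^n$ with unit normal $\nu$, and let $\mu>0$. The {\it $\mu$-reflection\/} in $H$ is the linear map
$$B_H^\mu(y)=y+(\mu-1)\ip{y}{\nu}\,\nu.$$
It is self-adjoint, and its inverse is $B_H^{1/\mu}$.

\medskip
Let $M=\HH^n/\Gamma$ be a closed oriented hyperbolic manifold with $n\ge3$. Let $\Sigma_1,\dots,\Sigma_k$ be disjoint closed connected embedded totally geodesic hypersurfaces in $M$, each with a co-orientation. Their lifts cut $\HH^n$ into chambers. We fix an open chamber $C$. For $\gamma\in\Gamma$ let $H_1,\dots,H_r$ be the lifts crossed, in this order, on the way from $C$ to $\gamma C$. For $t\in\R^k$ we put
$$\rho_t(\gamma)=B_{H_1}^{\mu_1}\cdots B_{H_r}^{\mu_r}\cdot\gamma.$$
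Here $\mu_j=e^{\pm t_i}$ if $H_j$ covers $\Sigma_i$, and the sign records the direction of the crossing. The graph dual to the chambers is a tree, so $\rho_t$ is a representation. By (D1) it defines a convex projective structure on $M$. Johnson and Millson showed that the $k$ infinitesimal deformations are linearly independent in the cohomology of $\Gamma$. By Mostow rigidity, every line through $0$ in $\R^k$ therefore contains structures that are not hyperbolic.

\begin{thm}
\label{bend}
For every $\gamma\in\Gamma$ the function $t\mapsto\ell_{\rho_t}(\gamma)$ is convex and even on $\R^k$. Every $\rho_t$ dominates the hyperbolic structure, and the entropy is strictly decreasing along every ray issuing from $0$.
\end{thm}

\begin{proof}
We claim that for $q,q'\in C$ the function $t\mapsto-\ip{q}{\rho_t(\gamma)q'}$ is positive in the sense of section~\ref{sec-pos}. This is clear if $r=0$, so let $r\ge1$. Let $\nu_j$ be the unit normal of $H_j$ which points away from $C$. Let $F$ be the closed future cone, and let
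$$K_j=(F\cap\nu_j^\perp)+\R_{\ge0}\cdot\nu_j.$$
The orthogonal projection to $\nu_j^\perp$ maps $F$ into $F$. Hence the convex cone $K_j$ contains every $y\in F$ with $\ip{y}{\nu_j}\ge0$. In particular $\gamma q'\in K_r$, and $F\cap\nu_{j+1}^\perp\subset K_j$ for $j<r$. The hyperplanes $H_j$ and $H_{j+1}$ have a common perpendicular. If it has length $\delta$ and meets $H_j$ in $p$, then
$$\nu_{j+1}=\sinh\delta\cdot p+\cosh\delta\cdot\nu_j\in K_j.$$
Thus $K_{j+1}\subset K_j$.

For $y\in F\cap\nu_j^\perp$ and $c\ge0$, the map $B_{H_j}^{\mu_j}$ sends $y+c\nu_j$ to $y+\mu_j\cdot c\nu_j$, and both $y$ and $c\nu_j$ lie in $K_j$. By descending induction on $j$, the vector $B_{H_j}^{\mu_j}\cdots B_{H_r}^{\mu_r}\gamma q'$ is a finite sum $\sum_l e^{\varphi_l(t)}y_l$ with linear forms $\varphi_l$ and constant vectors $y_l\in K_j$. The linear form $-\ip{q}{\cdot}$ is non-negative on $K_1$, and the claim follows.

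We now choose points $q_0,\dots,q_n\in C$ which form a basis of $\R^{n,1}$. Then $g\mapsto\sum_{a,b}|\ip{q_a}{gq_b}|$ is a norm on matrices, and by the claim its value at $\rho_t(\gamma)$ is a positive function of $t$ for every $\gamma$. As in theorem~\ref{convex}, Gelfand's formula shows that $\ell_{\rho_t}(\gamma)$ is convex. The inverse of the adjoint of $\rho_t(\gamma)$ is $\rho_{-t}(\gamma)$. So the length is even, and hence minimal at $t=0$. The last statement follows from lemma~\ref{entropy}.
\end{proof}

\section{Applications: Short Geodesics}
\label{sec-short}

In this section we construct the counterexamples. Corollary~\ref{compare} tells us where to look: some parameter $d_{ij}$ has to decrease.

\medskip
Let $n\in\{3,4,5\}$. We define a Coxeter group $W_n$ with generators $s_0,\dots,s_{n+1}$ by the following diagram. The nodes $1,\dots,n$ form a cycle in this order. One edge of the cycle has label $4$, namely $\{2,3\}$ for $n=3,4$ and $\{3,4\}$ for $n=5$. The other edges of the cycle have label $3$. The node $0$ is joined to the node $1$ with label $3$, and to the node $n+1$ with label $\infty$. All other pairs of generators commute.

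If we delete the node $n+1$ and one node $i$ of the cycle, the remaining diagram is of finite type:
$$
\begin{array}{c|ccccc}
 & i=1 & i=2 & i=3 & i=4 & i=5\\ \hline
n=3 & A_1\times B_2 & A_3 & A_3 & & \\
n=4 & A_1\times B_3 & A_4 & D_4 & B_4 & \\
n=5 & A_1\times F_4 & B_5 & D_5 & D_5 & B_5
\end{array}
$$
We put $c_3=c_4=2$ and $c_5=1$. These are the determinants of the Cartan matrices of $B_2$, $B_3$ and $F_4$.

\begin{thm}
\label{short}
Let $n\in\{3,4,5\}$. The group $W_n$ is the reflection group of a compact prism in $\HH^n$. There is a real analytic path of representations $\rho_t:W_n\to\GL(n+1,\R)$, $t\in\R$, such that $\rho_0$ is the hyperbolic representation and
$$\cosh\ell\big(\rho_t(s_0s_{n+1})\big)=1+\frac{c_n}{n-3+2\sqrt2\cosh t}.$$
On every closed manifold $M$ covering $\HH^n/W_n$ all the $\rho_t$ define strictly convex projective structures. There is a closed geodesic of $M$ whose Hilbert length is strictly decreasing in $|t|$ and tends to $0$ as $|t|\to\infty$.
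\end{thm}

\begin{proof}
We first construct the representations. Let $A(t)=(a_{ij})$ be the Cartan matrix of the nodes $0,\dots,n$ which has the entries $-\sqrt2\,e^{\pm t}$ on the edge with label $4$ and the entries $-1$ on the edges with label $3$. We take its standard realisation on $\R^{n+1}$, with basis $e_0,\dots,e_n$ and forms $\alpha_0,\dots,\alpha_n$.

Let $C(t)$ be the submatrix belonging to the cycle $1,\dots,n$. In the expansion of its determinant the two cyclic permutations contribute $-2\sqrt2\cosh t$. The identity and the products of disjoint transpositions contribute
$$8-2\cdot4=0,\qquad 16-4\cdot5+3=-1,\qquad 32-8\cdot6+2\cdot7=-2$$
for $n=3,4,5$ respectively. Hence
\begin{equation}
\label{cycle}
\det C(t)=-\Delta(t),\quad\text{where}\quad\Delta(t)=n-3+2\sqrt2\cosh t>0.
\end{equation}
The minor of $C(t)$ obtained by deleting the node $1$ equals $c_n$. Expanding along the node $0$ we get $\det A(t)=-2\Delta(t)-c_n<0$.

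Let $y=y_1e_1+\dots+y_ne_n$ be the solution of $C(t)\,y=(1,0,\dots,0)^T$. By Cramer's rule $y_1=-c_n/\Delta(t)$. We define
$$v_{n+1}=-2(e_0+y),\qquad\alpha_{n+1}\Big(\sum_{i=0}^n\xi_ie_i\Big)=-\xi_0.$$
Then $\alpha_{n+1}(v_{n+1})=2$. For $1\le i\le n$ we have $\alpha_{n+1}(e_i)=0$. We also have $\alpha_i(v_{n+1})=0$, because $a_{10}=-1$ and $a_{i0}=0$ for $i\ge2$. Finally $\alpha_{n+1}(e_0)=-1$ and
$$\alpha_0(v_{n+1})=-2(2-y_1)=-p(t),\quad\text{where}\quad p(t)=4+\frac{2c_n}{\Delta(t)}>4.$$
So we have a realisation on $\R^{n+1}$ of a Cartan matrix for $W_n$, and it depends analytically on $t$. Let $\rho_t$ be its representation. The parameter $d=d_{0,n+1}$ satisfies $4\cosh^2d=p(t)$. By corollary~\ref{dual}
$$\cosh\ell\big(\rho_t(s_0s_{n+1})\big)=\cosh2d=\frac{p(t)}2-1=1+\frac{c_n}{\Delta(t)}.$$

Next we identify $\rho_0$. The symmetric matrix $A(0)$ has negative determinant, and by the table it has a positive definite principal submatrix of size $n$. Hence the form $\ip{e_i}{e_j}=a_{ij}$ has signature $(n,1)$. We have $\alpha_i=\ip{e_i}{\cdot}$ for $i\le n$, and $p(0)\,\alpha_{n+1}=\ip{v_{n+1}}{\cdot}$. So the $\rho_0(s_i)$ are the orthogonal reflections in the spacelike vectors $e_0,\dots,e_n,v_{n+1}$. The Gram matrix of these vectors is indecomposable and has non-positive entries off the diagonal.

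By Vinberg's theory~\cite{Vi2} such vectors are the normals of a Coxeter polytope in $\HH^n$, whose reflection group is here $W_n$. Its faces of codimension $k$ correspond to the subdiagrams of finite type with $k$ nodes. It is compact if it has a vertex and each of its edges has two vertices. By the table and by~\eqref{cycle}, a subdiagram is of finite type if and only if it omits at least one node of the cycle and at least one of the nodes $0$ and $n+1$. This is the face lattice of the product of an $(n-1)$-simplex with a segment. So the polytope is a compact prism.

Now let $M=\HH^n/\Gamma$ be a closed manifold with $\Gamma\subset W_n$. By (D1) and (D2) the restrictions of the $\rho_t$ to $\Gamma$ define strictly convex projective structures on $M$. Some power $(s_0s_{n+1})^k$ with $k\ge1$ lies in $\Gamma$. Its length $k\cdot\ell(\rho_t(s_0s_{n+1}))$ has the required properties.
\end{proof}

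\begin{rem}
By corollary~\ref{compare} the representation $\rho_t$ dominates the one with the symmetrised Cartan matrix. That matrix has size $n+2$, contains $A(0)$, and has determinant
$$2\det A(0)-p(t)\det C(0)=\Delta(0)\cdot\big(p(t)-p(0)\big).$$
For $t\ne0$ the determinant is negative, so the signature is $(n+1,1)$. Thus $\rho_t$ does dominate an action of $W_n$ on a hyperbolic space, but this space has dimension $n+1$.
\end{rem}

\section{Applications: Domination for Coxeter Orbifolds}
\label{sec-dom}

In this section we show that on a Coxeter orbifold domination can fail only in the way we have just seen.

\begin{thm}
\label{criterion}
Let $W$ be the reflection group of a compact Coxeter polytope in $\HH^n$, and let $\rho$ be a convex projective structure on $\HH^n/W$. Let $\kappa$ be the minimum of the number $1$ and the ratios $\ell_\rho(s_is_j)/\lh(s_is_j)$ with $m_{ij}=\infty$. Then
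$$\ell_\rho(w)\ge\kappa\cdot\lh(w)\quad\text{for all }w\in W.$$
In particular $\rho$ dominates the hyperbolic structure if and only if $\ell_\rho(s_is_j)\ge\lh(s_is_j)$ for all pairs with $m_{ij}=\infty$. Otherwise $\kappa$ is the minimum of $\ell_\rho/\lh$ over all elements of infinite order.
\end{thm}

\begin{proof}
The ratios are defined, because elements of infinite order in a cocompact group have positive hyperbolic length. We may assume $\kappa>0$. Let $(t,d)$ and $(0,d')$ be parameters of Cartan matrices of $\rho$ and of the hyperbolic structure. By corollary~\ref{dual}(a) we have $\ell_\rho=\ell_{(t,d)}$ and $\lh=\ell_{(0,d')}$. By corollary~\ref{dual}(c) we have $|d_{ij}|\ge\kappa|d'_{ij}|$. It remains to apply corollary~\ref{compare}.
\end{proof}

A simplex has no pairs with $m_{ij}=\infty$, so all its structures dominate the hyperbolic one. Here we can say more. A compact Coxeter simplex can be deformed only if its diagram is a cycle. Its structures are then the standard representations $\rho_t$, $t\in\R$, where $t$ is the parameter $t_{ij}$ of one chosen edge and all other parameters are zero~\cite{Ni}. For $n\ge3$ there are six such simplices. Five of them have dimension $3$, with labels $(3,p,3,q)$ along the cycle, where $3\le p\le q\le5$ and $q>3$. The sixth has dimension $4$ and labels $(3,3,3,3,4)$.

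\begin{thm}
\label{simplex}
Let $W$ be the reflection group of one of these six simplices. For every $w\in W$ of infinite order the function $t\mapsto\ell_{\rho_t}(w)$ is even and strictly convex, and hence strictly increasing in $|t|$. On every closed manifold covering $\HH^n/W$ the entropy $h(\rho_t)$ is strictly decreasing in $|t|$.
\end{thm}

\begin{proof}
The matrices $\rho_t(w)$ are entire functions of $t$. We first look at the value $t=i\pi$. There the matrix $(a_{ij})$ is real and symmetric, and $\rho_{i\pi}$ preserves the corresponding form. We claim that this form is positive definite. Deleting one endpoint of the chosen edge leaves the Cartan matrix of a finite group, so it is enough to check that the determinant is positive.

In dimension $4$ the determinant is $2\sqrt2-2$, by~\eqref{cycle} for the cycle with five nodes. In dimension $3$ it is
$$(4-b^2)(4-c^2)-7+2bc,\quad\text{where}\quad b=2\cos\frac\pi p,\quad c=2\cos\frac\pi q.$$
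For $(p,q)=(3,4)$, $(3,5)$, $(4,4)$, $(4,5)$, $(5,5)$ we obtain
$$2\sqrt2-1,\qquad\frac{3-\sqrt5}2,\qquad1,\qquad\sqrt2+\sqrt{10}-2-\sqrt5,\qquad\frac{7-3\sqrt5}2.$$
These numbers are positive, which proves the claim. Consequently all eigenvalues of $\rho_{i\pi}(w)$ have modulus $1$.

Now let $w$ have infinite order. By (D2), after replacing $w$ by an even power, we may assume that $\lambda_t(w^{\pm1})$ is a simple eigenvalue of $\rho_t(w^{\pm1})$ for all real $t$. Then $\ell_{\rho_t}(w)$ is real analytic in $t$. It is convex by theorem~\ref{convex} and even by corollary~\ref{dual}(b). Suppose that it is not strictly convex. Then it is affine on an interval, hence affine on $\R$, hence constant. The convex functions $\log\lambda_t(w)$ and $\log\lambda_t(w^{-1})$ then have constant sum, so both are affine. Thus $\lambda_t(w)=\lambda_0(w)\,e^{at}$ for some $a\in\R$. The entire function
$$t\mapsto\det\big(\lambda_0(w)\,e^{at}\cdot\id-\rho_t(w)\big)$$
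vanishes on $\R$, and therefore at $t=i\pi$. So $\rho_{i\pi}(w)$ has an eigenvalue of modulus $\lambda_0(w)>1$, a contradiction.

Since the lengths are not constant, Mostow rigidity shows that not all $\rho_t$ are hyperbolic. The statement on the entropy now follows from lemma~\ref{entropy}.
\end{proof}

\section{Applications: Lehmer's Number}
\label{sec-lehmer}

The Cartan matrices with integer entries are the generalised Cartan matrices of Kac--Moody theory. For such a matrix $\rho_x$ is the action of the Weyl group on the root lattice. Let $M_x(w)$ be the Mahler measure of the characteristic polynomial of $\rho_x(w)$, that is, the product of the numbers $\max(1,|\zeta|)$ over all eigenvalues $\zeta$. Let $\lambda_L\approx1.17628$ be Lehmer's number.

\medskip
We use three facts about the Tits representation $\rho_0$. The first two are due to C.~McMullen~\cite{Mc} and the third to R.~Howlett~\cite{Ho}.
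\begin{enumerate}
\item[(L1)] For every $w$, either $\lambda_0(w)=1$ or $\lambda_0(w)\ge\lambda_L$.
\item[(L2)] If $w$ is not conjugate into a proper standard parabolic subgroup, then $\lambda_0(w)\ge\lambda_0(c)$ for some Coxeter element $c$.
\item[(L3)] If $W$ is irreducible and neither finite nor affine, then $\lambda_0(c)>1$ for every Coxeter element $c$.
\end{enumerate}

\begin{thm}
\label{lehmer}
Let $A$ be a generalised Cartan matrix, symmetrisable or not, with parameters $x$. For every element $w$ of its Weyl group, either $M_x(w)=1$ or $M_x(w)\ge\lambda_L$.
\end{thm}

\begin{proof}
Since $\det\rho_x(w)=\pm1$, we have $M_x(w)=M_x(w^{-1})$. Corollaries~\ref{compare} and~\ref{dual}(b) give
$$M_x(w)\ge\max\big(\lambda_x(w),\lambda_x(w^{-1})\big)\ge e^{\ell_x(w)}\ge e^{\ell_0(w)}=\lambda_0(w).$$
By (L1) only the case $\lambda_0(w)=1$ remains.

By corollary~\ref{dual}(a) we may replace $W$ by a minimal standard parabolic subgroup containing a conjugate of $w$. The Mahler measure is multiplicative over the irreducible factors, so we may also assume that $W$ is irreducible. By (L2) and (L3) the group $W$ is then finite or affine. Its diagram is either a tree or a cycle with all labels $3$. In the second case integrality forces $a_{ij}=-1$ on all edges. In both cases $A$ is conjugate to a symmetric matrix by a positive diagonal matrix.

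If the diagram has no label $\infty$, it follows that $\rho_x$ is conjugate to $\rho_0$, and so $M_x(w)=1$. Otherwise $W$ is the infinite dihedral group. Then $\rho_x(w)$ is a reflection or lies in $\mathrm{SL}(2,\mathbb Z)$, and $M_x(w)$ is $1$ or at least $(3+\sqrt5)/2$.
\end{proof}

\section{Known Families and Earlier Results}
\label{sec-history}

We end with a list of the main families, what was known about their lengths, and where they lie in our parameters.

\begin{enumerate}[(1)]
\item Surfaces: $n=2$, domination holds.

\medskip\noindent
This is Tholozan's theorem~\cite{Th}. For a Coxeter polygon the hyperbolic structure is not unique in general, so the parameters $d'_{ij}$ can be adapted to $\rho$. Mostow rigidity removes this freedom for $n\ge3$.

\medskip
\item Simplices: $n\le4$, no parameters $d_{ij}$, domination holds.

\medskip\noindent
The triangles of V.~Kac and \`E.~B.~Vinberg~\cite{KV} were the first non-trivial examples of convex projective structures. Nie~\cite{Ni} proved that $h(\rho_t)\to0$ as $|t|\to\infty$. Together with theorem~\ref{simplex} this shows, for $n=3,4$, that the entropy maps the structures modulo duality bijectively onto $(0,n-1]$.

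\medskip
\item The prisms of section~\ref{sec-short}: $n=3,4,5$, one parameter $d_{ij}$, domination fails.

\medskip\noindent
Compact hyperbolic Coxeter prisms over simplices were classified by I.~M.~Kaplinskaja~\cite{Ka}. The way we deform them is not new. Benoist~\cite{Be4} used projective prisms whose diagram is a cycle with a tail to construct divisible convex sets that are not strictly convex. The deformation spaces of such polytopes were described by L.~Marquis~\cite{Ma} in dimension $3$, and by S.~Choi, G.-S.~Lee and L.~Marquis~\cite{CLM2} in higher dimensions. What we add is the behaviour of the lengths. By theorem~\ref{criterion} the formula of theorem~\ref{short} gives the exact minimum of $\ell_{\rho_t}/\lh$.

\medskip
\item Bending along disjoint hypersurfaces: all $n\ge3$, domination holds.

\medskip\noindent
These structures are due to Johnson and Millson~\cite{JM}. Crampon's theorem~\cite{Cr} shows that their entropy is smaller than $n-1$ unless they are hyperbolic. Theorem~\ref{bend} compares any two structures on the same ray, one geodesic at a time.

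\medskip
\item General Coxeter groups.

\medskip\noindent
B.~Brink~\cite{Br} showed that the non-zero coefficients of a positive root in the Tits representation are at least $1$. This is theorem~\ref{positive} evaluated at $x=0$. X.~Fu~\cite{Fu} compared the root coefficients of a non-symmetric realisation and its dual with those of a symmetric one. His work is the closest predecessor we know of the first inequality in corollary~\ref{compare}. For right-angled groups and symmetric Cartan matrices, J.~Danciger, F.~Gu\'eritaud and F.~Kassel~\cite{DGK} obtained contracting deformations by varying the off-diagonal entries, which is related to the second inequality.
\end{enumerate}

\begin{thebibliography}{BCLS}

\bibitem[Be1]{Be1} Y.~Benoist, {\it Convexes divisibles I}, in: Algebraic groups and arithmetic, Tata Inst. Fund. Res., Mumbai, 2004, 339--374.

\bibitem[Be3]{Be3} Y.~Benoist, {\it Convexes divisibles III}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 38} (2005), 793--832.

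\bibitem[Be4]{Be4} Y.~Benoist, {\it Convexes divisibles IV}, Invent. Math. {\bf 164} (2006), 249--278.

\bibitem[BCLS]{BCLS} M.~Bridgeman, R.~Canary, F.~Labourie and A.~Sambarino, {\it The pressure metric for Anosov representations}, Geom. Funct. Anal. {\bf 25} (2015), 1089--1179.

\bibitem[Br]{Br} B.~Brink, {\it The set of dominance-minimal roots}, J. Algebra {\bf 206} (1998), 371--412.

\bibitem[CLM1]{CLM1} S.~Choi, G.-S.~Lee and L.~Marquis, {\it Deformations of convex real projective manifolds and orbifolds}, arXiv:1605.02548.

\bibitem[CLM2]{CLM2} S.~Choi, G.-S.~Lee and L.~Marquis, {\it Deformation spaces of Coxeter truncation polytopes}, J. London Math. Soc. (2) {\bf 106} (2022).

\bibitem[CLT]{CLT} D.~Cooper, D.~Long and S.~Tillmann, {\it On convex projective manifolds and cusps}, Adv. Math. {\bf 277} (2015), 181--251.

\bibitem[Cr]{Cr} M.~Crampon, {\it Entropies of strictly convex projective manifolds}, J. Mod. Dyn. {\bf 3} (2009), 511--547.

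\bibitem[DGK]{DGK} J.~Danciger, F.~Gu\'eritaud and F.~Kassel, {\it Proper affine actions for right-angled Coxeter groups}, Duke Math. J. {\bf 169} (2020), 2231--2280.

\bibitem[Fu]{Fu} X.~Fu, {\it Non-orthogonal geometric realizations of Coxeter groups}, preprint, 2011.

\bibitem[Ho]{Ho} R.~B.~Howlett, {\it Coxeter groups and $M$-matrices}, Bull. London Math. Soc. {\bf 14} (1982), 137--141.

\bibitem[Hu]{Hu} J.~E.~Humphreys, {\it Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

\bibitem[JM]{JM} D.~Johnson and J.~J.~Millson, {\it Deformation spaces associated to compact hyperbolic manifolds}, in: Discrete groups in geometry and analysis, Progr. Math. {\bf 67}, Birkh\"auser, 1987, 48--106.

\bibitem[KV]{KV} V.~G.~Kac and \`E.~B.~Vinberg, {\it Quasi-homogeneous cones}, Mat. Zametki {\bf 1} (1967), 347--354.

\bibitem[Ka]{Ka} I.~M.~Kaplinskaja, {\it Discrete groups generated by reflections in the faces of simplicial prisms in Lobachevskian spaces}, Math. Notes {\bf 15} (1974), 88--91.

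\bibitem[Ki]{Ki} J.~F.~C.~Kingman, {\it A convexity property of positive matrices}, Quart. J. Math. Oxford (2) {\bf 12} (1961), 283--284.

\bibitem[Ko]{Ko} J.-L.~Koszul, {\it D\'eformations de connexions localement plates}, Ann. Inst. Fourier {\bf 18} (1968), 103--114.

\bibitem[Ma]{Ma} L.~Marquis, {\it Espace des modules de certains poly\`edres projectifs miroirs}, Geom. Dedicata {\bf 147} (2010), 47--86.

\bibitem[Mc]{Mc} C.~T.~McMullen, {\it Coxeter groups, Salem numbers and the Hilbert metric}, Publ. Math. Inst. Hautes \'Etudes Sci. {\bf 95} (2002), 151--183.

\bibitem[Ni]{Ni} X.~Nie, {\it On the Hilbert geometry of simplicial Tits sets}, Ann. Inst. Fourier {\bf 65} (2015), 1005--1030; arXiv:1111.1288.

\bibitem[Pr]{Pr} A.~Pratoussevitch, {\it Traces in complex hyperbolic triangle groups}, Geom. Dedicata {\bf 111} (2005), 159--185.

\bibitem[Sa]{Sa} H.~Sandler, {\it Traces on $\mathrm{SU}(2,1)$ and complex hyperbolic ideal triangle groups}, Algebras Groups Geom. {\bf 12} (1995), 139--156.

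\bibitem[Th]{Th} N.~Tholozan, {\it Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\R)$}, Duke Math. J. {\bf 166} (2017), 1377--1403; arXiv:1506.04640.

\bibitem[Vi1]{Vi1} \`E.~B.~Vinberg, {\it Discrete linear groups generated by reflections}, Math. USSR Izv. {\bf 5} (1971), 1083--1119.

\bibitem[Vi2]{Vi2} \`E.~B.~Vinberg, {\it Hyperbolic reflection groups}, Russian Math. Surveys {\bf 40} (1985), no.~1, 31--75.

\end{thebibliography}

\end{document}
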